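\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A short proof that iterated shadows intersect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that for any family $\A \subset \binom{[n]}{k}$ of measure $\alpha$, the $r$-fold upper shadows of $\A$ and $\A^c$ meet in measure at least $\alpha(1-\alpha)\,r/(r+\sqrt{k+r})$. This implies the theorem with which Chau, Ellis and Tiba settled a conjecture of Friedgut, and it also gives the sharp order of magnitude that they conjectured.
\end{abstract}

\section{Introduction}
Let $\binom{[n]}{k}$ be the collection of $k$-element subsets of $[n] := \{1,\ldots,n\}$, which we call a {\em layer}. A family $\A \subset \binom{[n]}{k}$ has {\em measure} $\mu(\A) := |\A|/\binom{n}{k}$ and complement $\A^c := \binom{[n]}{k} \setminus \A$. For $1 \leq r \leq n-k$, its {\em $r$-fold upper shadow} $\partial^{+r}(\A)$ consists of the $(k+r)$-element subsets of $[n]$ that contain a member of $\A$. A uniformly random $k$-subset of a uniformly random $(k+r)$-set is itself uniformly distributed, and this gives the {\em local LYM inequality}
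\begin{equation}
\label{eq:lym}
\mu(\partial^{+r}(\A)) \geq \mu(\A).
\end{equation}

The best possible bound in terms of $\mu(\A)$ is given by the Kruskal--Katona theorem \cite{katona,kruskal}. For a half-sized family in the middle layer it is only $1/2+r/n$, which is attained by the family of sets containing a fixed point. Friedgut conjectured (see \cite{cet}) that a family and its complement cannot both grow so slowly: if $\mu(\A)$ stays away from $0$ and $1$, then after $\epsilon\sqrt{n}$ steps their shadows should overlap in a proportion of the layer that does not tend to zero with $n$. Chau, Ellis and Tiba proved this, with the following bound.

\begin{theorem}[Chau, Ellis and Tiba {\cite[Theorem 2]{cet}}]
\label{thm:cet}
There are absolute constants $c,C>0$ with the following property. Let $n$ be even, let $\A \subset \binom{[n]}{n/2}$ have measure $\alpha \in (0,1)$, and let $\epsilon \in (0,1)$. Put $r := \lceil \epsilon\sqrt{n} \rceil$ and $L := \log\frac{1}{\epsilon\alpha(1-\alpha)}$. If $n \geq CL/\epsilon^2$, then
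$$\mu(\partial^{+r}(\A)\cap\partial^{+r}(\A^c)) \geq \frac{c\,\epsilon^2}{L}\,\alpha(1-\alpha).$$
\end{theorem}

Their proof, which is the only earlier one we know, estimates the eigenvalues of generalised Johnson graphs and deduces an expansion bound. It then restricts to a random subcube, applies Harris' inequality and a Chernoff bound there, and optimises the dimension of the subcube. We prove a stronger statement using only (\ref{eq:lym}) and one short induction.

\begin{theorem}
\label{thm:main}
Let $k \geq 0$ and $r \geq 1$ be integers with $k+r \leq n$. Every $\A \subset \binom{[n]}{k}$ satisfies
$$\mu(\partial^{+r}(\A)\cap\partial^{+r}(\A^c)) \geq \frac{r}{r+\sqrt{k+r}}\;\mu(\A)(1-\mu(\A)).$$
\end{theorem}

To recover Theorem \ref{thm:cet}, let $n \geq 4$ be even, let $\epsilon \in (0,1)$, and take $k=n/2$ and $r = \lceil \epsilon\sqrt{n} \rceil$. Then $k+r \leq n$, so for every $\A \subset \binom{[n]}{n/2}$ of measure $\alpha$ we obtain
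\begin{equation}
\label{eq:linear}
\mu(\partial^{+r}(\A)\cap\partial^{+r}(\A^c)) \geq \frac{r}{r+\sqrt{n}}\,\alpha(1-\alpha) \geq \frac{\epsilon}{2}\,\alpha(1-\alpha).
\end{equation}
As $L \geq \log 4 > 1$, Theorem \ref{thm:cet} follows with $c=1/2$ and $C=4$. The case $\alpha=1/2$ of (\ref{eq:linear}) is the bound $\Omega(\epsilon)$ proposed in \cite[Conjecture 5]{cet}. This order cannot be improved: as noted in \cite{cet}, when $n \equiv 2 \pmod 4$ the half-sized family
\begin{equation}
\label{eq:majority}
\left\{A \in \tbinom{[n]}{n/2}:\ |A \cap [n/2]| > n/4\right\}
\end{equation}
gives an intersection of measure $O(r/\sqrt{n})$.

The idea of the proof is to work entirely in the layer $\binom{[n]}{k+r}$. A set that lies only in $\partial^{+r}(\A)$ and a set that lies only in $\partial^{+r}(\A^c)$ have no common $k$-subset, so it takes more than $r$ exchanges of elements to turn one into the other. The intersection of the two shadows therefore contains $r$ disjoint families, each of which separates the sets of the first kind from those of the second. It remains to show that a separating family is large, which is Lemma \ref{lem:sep} below.

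That lemma is, up to a constant factor, a form of the vertex-isoperimetric inequality of Christofides, Ellis and Keevash \cite{cek}. We prove it from scratch. The plan of inducting on $n$ and comparing the two sections by local LYM is theirs, and is related to an induction of Talagrand \cite{talagrand} on the discrete cube. Their inductive step needs a technical proposition with three separately estimated ranges. By treating the two sides of the separator symmetrically, we replace it with the single inequality (\ref{eq:cross}). Adding up an isoperimetric bound over successive distances, as we then do, is a standard device.

\section{Proof of Theorem \ref{thm:main}.}

We start with the bound on separators. The {\em distance} between $X,Y \in \binom{[n]}{\ell}$ is $d(X,Y) := \frac12|X \Delta Y| = \ell - |X \cap Y|$. This is a metric, and we call $X$ and $Y$ {\em adjacent} if $d(X,Y)=1$.

\begin{lemma}
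\label{lem:sep}
Let $0 \leq \ell \leq n$, and let $\binom{[n]}{\ell}$ be partitioned into three (possibly empty) families $\cP,\cQ,\cS$, with no member of $\cP$ adjacent to a member of $\cQ$. Then
$$\mu(\cP)\,\mu(\cQ) \leq \sqrt{\ell}\;\mu(\cS).$$
\end{lemma}

\begin{proof}
Write $p,q,s$ for the three measures. We use induction on $n$. If $\ell \in \{0,n\}$, then the layer has just one member and $pq=0$; this covers the base case $n=1$. So let $0<\ell<n$. Since $pq \leq 1/4$, we may assume that
\begin{equation}
\label{eq:small}
s \leq \frac{1}{2\sqrt{\ell}} \leq \sqrt{\ell}-\sqrt{\ell-1}.
\end{equation}

Split $\cP$ into its sections
$$\cP_0 := \{X \in \cP:\ n \notin X\} \subset \tbinom{[n-1]}{\ell}, \qquad \cP_1 := \{X \setminus \{n\}:\ n \in X \in \cP\} \subset \tbinom{[n-1]}{\ell-1},$$
and let $p_0,p_1$ be their measures in these layers. Then $p = t_0p_0+t_1p_1$, where $t_1 := \ell/n$ and $t_0 := 1-t_1$. Use the same notation for $\cQ$ and $\cS$. Both partitions $(\cP_i,\cQ_i,\cS_i)$ satisfy the hypothesis of the lemma, so by induction $p_0q_0 \leq \sqrt{\ell}\,s_0$ and $p_1q_1 \leq \sqrt{\ell-1}\,s_1$.

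No $Y \in \cQ_0$ contains an $X \in \cP_1$, for then $Y$ would be adjacent to $X \cup \{n\} \in \cP$. By (\ref{eq:lym}) on the ground set $[n-1]$, it follows that $p_1 \leq 1-q_0$. In the same way, $q_1 \leq 1-p_0$. As $p_i+q_i+s_i=1$, these two inequalities give
$$-s_1 \leq p_1-p_0 \leq s_0 \qquad \text{and} \qquad -s_0 \leq q_0-q_1 \leq s_1.$$
Whatever the signs of the two differences, we conclude that
\begin{equation}
\label{eq:cross}
(p_1-p_0)(q_0-q_1) \leq s_0s_1.
\end{equation}
Expanding $pq = (t_0p_0+t_1p_1)(t_0q_0+t_1q_1)$ with the help of $t_i^2 = t_i-t_0t_1$, we now get
\begin{align*}
pq &= t_0p_0q_0+t_1p_1q_1+t_0t_1(p_1-p_0)(q_0-q_1)\\
&\leq \sqrt{\ell}\;t_0s_0+\left(\sqrt{\ell-1}+t_0s_0\right)t_1s_1.
\end{align*}
Since $t_0s_0 \leq s$, the last bracket is at most $\sqrt{\ell}$ by (\ref{eq:small}). Hence $pq \leq \sqrt{\ell}\,(t_0s_0+t_1s_1) = \sqrt{\ell}\,s$.
\end{proof}

The theorem follows by applying the lemma $r$ times.

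\begin{proof}[Proof of Theorem \ref{thm:main}.]
Every $(k+r)$-set lies in at least one of the two shadows, so the families
$$\M := \partial^{+r}(\A)\cap\partial^{+r}(\A^c), \qquad \cP := \partial^{+r}(\A) \setminus \M, \qquad \cQ := \partial^{+r}(\A^c) \setminus \M$$
partition $\binom{[n]}{k+r}$. Let $m,p,q$ be their measures. If $X \in \cP$ and $Y \in \cQ$, then all $k$-subsets of $X$ are in $\A$ and all $k$-subsets of $Y$ are in $\A^c$. Thus $|X \cap Y|<k$, that is, $d(X,Y)>r$.

For $X \in \binom{[n]}{k+r}$, let $f(X)$ be the distance from $X$ to the nearest member of $\cP$ (or $\infty$ if $\cP$ is empty), and fix $j \in [r]$. The family $\{f<j\}$ contains $\cP$, and the family $\{f>j\}$ contains $\cQ$. By the triangle inequality, no member of $\{f<j\}$ is adjacent to a member of $\{f>j\}$. Lemma \ref{lem:sep} therefore gives
$$pq \leq \sqrt{k+r}\;\mu(\{f=j\}).$$
The $r$ families $\{f=j\}$ are disjoint and contained in $\M$, so summing over $j$ yields $r\,pq \leq \sqrt{k+r}\;m$. Finally, by (\ref{eq:lym}) and the identity $p+q+m=1$,
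\[
\mu(\A)\,\mu(\A^c) \leq (p+m)(q+m) = pq+m \leq \left(\frac{\sqrt{k+r}}{r}+1\right)m. \qedhere
\]
\end{proof}

\section{Conclusion and open problems}
Lemma \ref{lem:sep} also gives a short proof of the full inequality of \cite{cek}. Let $1 \leq \ell \leq n/2$, let $\F \subset \binom{[n]}{\ell}$ have measure $\alpha$, and let $s$ be the measure of its vertex-boundary, meaning the sets outside $\F$ that are adjacent to a member of $\F$. The lemma says that $\alpha(1-\alpha-s) \leq \sqrt{\ell}\,s$, so
$$s \geq \frac{\alpha(1-\alpha)}{2\sqrt{\ell}} \geq \frac{1}{\sqrt{8}}\sqrt{\frac{n}{\ell(n-\ell)}}\;\alpha(1-\alpha).$$
The final bound extends to $n/2<\ell<n$ on replacing every set by its complement.

Chau, Ellis and Tiba suggest that the family (\ref{eq:majority}) minimises the intersection of the two shadows among all half-sized families in the middle layer. For $r<\sqrt{n}$, inequality (\ref{eq:linear}) shows that it does so up to an absolute constant factor. Our argument does not decide whether it is exactly extremal.

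\begin{thebibliography}{99}
\bibitem{cet} H. T. Chau, D. Ellis and M. Tiba. Intersections of iterated shadows. Preprint, arXiv:2409.05487, 2024.
\bibitem{cek} D. Christofides, D. Ellis and P. Keevash. An approximate isoperimetric inequality for $r$-sets. {\em Electron. J. Combin.} 20(4) (2013), P15.
\bibitem{katona} G. O. H. Katona. A theorem of finite sets. In {\em Theory of Graphs} (Proc. Colloq., Tihany, 1966), pp.\ 187--207. Academic Press, New York, 1968.
\bibitem{kruskal} J. B. Kruskal. The number of simplices in a complex. In {\em Mathematical Optimization Techniques}, pp.\ 251--278. University of California Press, Berkeley, 1963.
\bibitem{talagrand} M. Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. {\em Geom. Funct. Anal.} 3 (1993), 295--314.
\end{thebibliography}
\end{document}
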